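\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ew}{\mathcal{E}_{(\omega)}}
\newcommand{\PL}{\mathrm{PL}(\omega)}
\newcommand{\Hw}{\mathrm{H}(\omega)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\reg}{_{\mathrm{reg}}}

\begin{document}

\title{The characteristic Cauchy problem in Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the constant coefficient operators $P(D)$, of any order and in any number of variables, for which the Cauchy problem in a half-space is solvable in a given Gevrey class of Beurling type. The boundary may be characteristic. For smooth functions, this is a theorem of H\"ormander; for ultradifferentiable functions, Boiti and Meise settled the case of two variables.

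The answer depends on a single rational number $\kappa(P)\in[0,1]$, which can be computed from $P$: solvability holds in the class of order $s$ if and only if $s\kappa(P)\le 1$. We also treat more general weights, square systems, and overdetermined systems whose equations in the space variables are locally hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

For a non-characteristic hyperplane, the Cauchy problem for an operator with constant coefficients is solvable exactly when the operator is hyperbolic. For a characteristic hyperplane, solutions are no longer unique, and they exist for many more operators. H\"ormander \cite{Hor} determined these ``evolution operators'' in the $C^\infty$ category. In this article, we determine them in Gevrey classes. The non-uniqueness can be quite helpful: the backward heat equation, for instance, is solvable in a class containing functions of compact support.

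To state the result, we need some notation. We write points of $\R^{1+n}$ as $(t,x)$ and points of $\C^{1+n}$ as $z=(\tau,\zeta)$, and we set $H:=\{t\ge0\}$. We use $D=i\partial$. Thus a zero $z$ of a polynomial $P$ yields the solution $e^{-i(t\tau+x\cdot\zeta)}$ of $P(D)u=0$, which grows with $t$ when $\im\tau>0$. (The sign in \cite{Hor} is the opposite one.)

Let $\Ew$ be the Beurling class of ultradifferentiable functions on $\R^{1+n}$ given by a weight $\omega$ as in Hypothesis~\ref{hyp:weight}. The main examples are $\omega(r)=\log(e+r)$, where $\Ew=C^\infty$, and $\omega(r)=(1+r)^{1/s}$ for $s>1$. The latter gives the Gevrey class of those $f$ for which
\[
\sup_\alpha\,\sup_K\,|\partial^\alpha f|\,\varepsilon^{-|\alpha|}\alpha!^{-s}<\infty
\]
for all compact $K$ and all $\varepsilon>0$. We call $P(D)$ an \emph{evolution operator in $\Ew$} if for every $f\in\Ew$ supported in $H$, the equation $P(D)u=f$ has a solution $u\in\Ew$ supported in $H$.

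\begin{thm}\label{thm:A}
For every non-zero $P\in\C[\tau,\zeta]$, there is a rational number $\kappa(P)\in[0,1]$ such that for every weight $\omega$ satisfying Hypothesis~\ref{hyp:weight}, the following are equivalent.
\begin{enumerate}
\item $P(D)$ is an evolution operator in $\Ew$.
\item There is a constant $C$ with the following property. If $\tau(\zeta)$ is a holomorphic root of $P$ on a ball $B(\xi,r)\subseteq\C^n$ with real center, and if $\im\tau\ge r$ on the whole ball, then
\[
r\le C\,\omega\big(|(\tau(\xi),\xi)|\big).
\]
\item $R^{\kappa(P)}=O(\omega(R))$ for $R\to\infty$.
\end{enumerate}
If $P$ has algebraic coefficients, then $\kappa(P)$ is computable.
\end{thm}

The number $\kappa(P)$ measures how large such balls can be in terms of $|(\tau(\xi),\xi)|$. It is $0$ if and only if their radii are bounded, and this is H\"ormander's condition. Note that the weight is also evaluated at the root, which can be much larger than $\xi$ when the boundary is characteristic.

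\begin{ex}\label{ex:first}
Let $P=\tau-q(\zeta)$, where $q$ has degree $d\ge1$. If $q$ has no zero in $B(\xi,r)$, then factoring it on a line of fixed generic direction through $\xi$ shows $|q(\xi)|\ge cr^d$. Hence $\kappa(P)\le1/d$. If the principal part of $q$ has positive imaginary part at some real point, then large balls along the corresponding ray give equality. In particular, $\kappa=1/2$ for the backward heat operator.
\end{ex}

\begin{ex}
The polynomials $\tau-\zeta_1^2-i\zeta_1$ and $\tau-\zeta_1^2-i\zeta_2$ have the same principal part, and in both cases $\im\tau$ grows linearly on $\R^2$. The first one has $\kappa=0$, since its root is real on $\im\zeta_1=-1/2$. The second one has $\kappa=1/2$, as one sees from the balls with center $(0,R)$ and radius $R^{1/2}/2$.
\end{ex}

Let us compare Theorem~\ref{thm:A} with earlier work. Building on \cite{Nac}, Boiti and Nacinovich \cite{BN97} showed that evolution, even for overdetermined systems, is equivalent to a Phragm\'en--Lindel\"of condition on the characteristic varieties, and they studied its relation to H\"ormander's condition. The equivalence was extended to ultradifferentiable classes in \cite{BN01,BG}. It leaves the problem of deciding which varieties satisfy the condition. Boiti and Meise solved that problem, in its two-sided form, for polynomials in two variables \cite{BM04} and for quadratic polynomials with non-characteristic time variable \cite{BM11}. To our knowledge, no characterization outside $C^\infty$ was available for a characteristic hyperplane and $n\ge2$. Theorem~\ref{thm:A} provides one, and Corollary~\ref{cor:two} gives the two-sided form.

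\medskip

Our proof also applies to many overdetermined systems. Let $V\subseteq\C^{1+n}$ be an irreducible variety. Its \emph{spatial variety} is the closure $W\subseteq\C^n$ of its projection to the $\zeta$-space. Adapting a notion of Andersson \cite{And}, we call $W$ \emph{locally hyperbolic} if for every real unit vector $\xi^0$, there are an open conic neighborhood $\Gamma\subseteq\C^n$ of $\xi^0$, a linear map $\pi\colon\C^n\to\C^{\dim W}$ with real matrix, and a constant $C$ such that
\begin{equation}\label{eq:lochyp}
|\im\zeta|\le C(1+|\im\pi\zeta|)\qquad\text{for }\zeta\in W\cap\Gamma.
\end{equation}
Examples are $W=\C^n$, elliptic varieties (those without real points at infinity), and zero sets of real polynomials of principal type.

We say that $V$ satisfies $\Hw$ if there is a constant $C$ such that, for every $z_0=(\tau_0,\zeta_0)\in V$ and every $r\ge C(|\im\zeta_0|+\omega(|z_0|))$, each irreducible component of the analytic set $V\cap\{|\zeta-\zeta_0|<r\}$ through $z_0$ contains a point with $\im\tau<r$.

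\begin{thm}\label{thm:B}
If a system with constant coefficients is of evolution in $\Ew$, then all its characteristic varieties satisfy $\Hw$. The converse holds if their spatial varieties are locally hyperbolic.
\end{thm}

The terminology for systems is recalled in Subsection~\ref{subsect:PL}. Some assumption on the spatial varieties is needed (Example~\ref{ex:CR}), and we do not obtain a characterization for arbitrary overdetermined systems.

\medskip

The main work is to bound a plurisubharmonic function on $V$ near a real point $\xi$, uniformly in $\xi$. The bound has to pass through all scales between $|\xi|$ and $\omega(|\xi|)$, so we cannot afford to lose a constant at each dyadic scale. We work in an ultrapower of $\C$, where, apart from finitely many exceptional radii, the variety looks weighted homogeneous at every scale. A constant is then lost only at the exceptional radii.

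Several ingredients have precedents. Limits of rescaled varieties were used for other Phragm\'en--Lindel\"of conditions by Braun, Meise and Taylor \cite{BMT04}. That a definable set in a valued field is conical around a point at all but finitely many distances is due to Halupczok \cite[Theorem~7.4]{Hal}, who applies it to ultrapowers of $\R$ and $\C$. We need a weighted variant for hypersurfaces, which we prove directly. The localization of test functions in Subsection~\ref{subsect:nec} is of a standard kind; cf.\ \cite{MTV}.

\medskip

The article is organized as follows. Section~\ref{sect:setting} fixes the notation and recalls the Phragm\'en--Lindel\"of condition. In Section~\ref{sect:loc}, we describe the limits of a hypersurface and prove a Liouville theorem on them. Section~\ref{sect:main} contains the main estimate. In Section~\ref{sect:thms}, we deduce the two theorems and some corollaries, and Section~\ref{sect:open} lists open questions.

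\section{The setting}\label{sect:setting}

\subsection{Basic notation}

Balls $B(\xi,r)$ are open Euclidean balls in complex space. We write $a_+:=\max(a,0)$, $\zeta\cdot\zeta:=\sum_j\zeta_j^2$, and ``psh'' for ``plurisubharmonic''.

\begin{hyp}\label{hyp:weight}
The weight $\omega\colon[0,\infty)\to[1,\infty)$ is continuous and increasing, $\omega(e^r)$ is convex, and $\log r=O(\omega(r))$. Moreover, there are $\theta\in(0,1)$ and $C$ such that
\begin{equation}\label{eq:weight}
\omega(\lambda r)\le C\lambda^\theta\omega(r)\qquad(\lambda\ge1,\ r\ge0).
\end{equation}
\end{hyp}

We fix $\omega$ and $\theta$ throughout. For the definition of $\Ew$ in this generality, see \cite{BMT90,BG}. By \eqref{eq:weight}, $\omega(|z|)$ is comparable to $\omega(|\tau|)+\omega(|\zeta|)$, and $\omega(r)=O(r^\theta)$.

An algebraic subset of $\C\times\C^k$ is called \emph{vertical} if it is of the form $\C\times S$.

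\subsection{Plurisubharmonic functions on analytic sets}\label{subsect:psh}

Let $X$ be an analytic set of pure dimension, with regular part $X\reg$. A function $u\colon X\to[-\infty,\infty)$ is \emph{weakly psh} if it is locally bounded above, psh on $X\reg$, and equal at each singular point to its upper limit along $X\reg$. Every value of $u$ is then the upper limit of its values outside any given nowhere dense analytic subset. Conversely, a psh function given outside such a subset, and locally bounded above on $X$, has a unique weakly psh extension.

Let $\Pi\colon X\to Y$ be a finite surjective holomorphic map between analytic sets of the same pure dimension. The maximum of $u$ over the fibers is psh at generic points of $Y$. We denote its weakly psh extension by $\Pi_*u$; it satisfies $u\le(\Pi_*u)\circ\Pi$.

We will use two classical facts.

\begin{lem}\label{lem:plane}
Let $U\ge0$ be subharmonic on $\C$ outside a finite set. Suppose that $U=0$ for $\im\tau<0$ and that $U\le C(|\tau|^{a}+|\tau|^{-a})$ for some $a\in(0,1)$. Then $U=0$.
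\end{lem}

\begin{proof}
The function extends subharmonically to $\C\setminus\{0\}$. It vanishes on $\R\setminus\{0\}$, since a half-plane is not thin at its boundary points. Fix $b\in(a,1)$. On the upper half-plane, the maximum principle gives $U\le\varepsilon\re((-i\tau)^{b}+(-i\tau)^{-b})$ for every $\varepsilon>0$.
\end{proof}

\begin{lem}[Hartogs]\label{lem:hartogs}
Let $G\subseteq\C$ be a domain and let $U\ge0$ be psh on $G\times\C^l$. If $U=0$ on $G_0\times\C^l$ for a non-empty open set $G_0\subseteq G$, then $U(\tau,y)$ does not depend on $y$.
\end{lem}

\begin{proof}
By restricting to lines, assume $l=1$. Take a domain $G'\Subset G$ meeting $G_0$ and a number $M>\sup_{G'}U(\cdot,0)$. The open set $\{U<M\}\subseteq G'\times\C$ is pseudoconvex. If $\delta(\tau)$ is the radius of the largest disc around $0$ in its fiber over $\tau$, then $-\log\delta$ is therefore subharmonic or identically $-\infty$ (see \cite[Section~2.6]{HorSCV}). It is $-\infty$ on $G_0\cap G'$, and hence on $G'$. So $U(\tau,\cdot)$ is bounded, and thus constant.
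\end{proof}

\subsection{The Phragm\'en--Lindel\"of condition}\label{subsect:PL}

Let $A$ be a matrix of polynomials, and let $B$ be a matrix whose rows generate the relations between the rows of $A$. The system $A(D)$ is \emph{of evolution in $\Ew$} if for every vector $f$ over $\Ew$ supported in $H$ with $B(D)f=0$, there is a vector $u$ over $\Ew$ supported in $H$ with $A(D)u=f$. Its \emph{characteristic varieties} are the zero sets of the associated primes of the cokernel of the transpose of $A$. For a single operator $P(D)$, these are the irreducible components of $\{P=0\}$.

\begin{defn}
An irreducible variety $V\subseteq\C^{1+n}$ satisfies $\PL$ if there is a constant $\beta$ such that every psh function $u$ on $V$ with
\begin{align}
u&\le(\im\tau)_++|\im\zeta|+\omega(|z|),\label{eq:PL1}\\
u&\le\alpha_u\big(|\im\zeta|+\omega(|z|)\big)\quad\text{for some }\alpha_u<\infty\label{eq:PL2}
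\end{align}
also satisfies $u\le\beta(|\im\zeta|+\omega(|z|))$.
\end{defn}

\begin{thm}[\cite{BN97}, \cite{BN01}, {\cite[Section~3]{BG}}]\label{thm:BN}
A system is of evolution in $\Ew$ if and only if each of its characteristic varieties satisfies $\PL$.
\end{thm}

This is the case of the pair $(\partial H,H)$ in those papers. They use the support functions of compact sets exhausting $\partial H$ and $H$; our form is obtained by multiplying $u$ by a constant and adding a constant. The precise meaning of ``psh'' at singular points will not matter. We prove the estimate for all weakly psh functions, and our test functions are locally restrictions of psh functions on $\C^{1+n}$.

\subsection{Infinite and infinitesimal quantities}

Let ${}^*\R\subseteq{}^*\C$ be ultrapowers with respect to a non-principal ultrafilter on $\mathbb N$. Sets and functions given by sequences are called \emph{internal}, and those given by constant sequences are called \emph{standard}. The finite elements of ${}^*\C$ form a valuation ring with residue field $\C$, and the residue map is the standard part $\st$.

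For non-negative quantities, $a\lesssim b$ means $a\le Cb$ with a standard constant $C$, and $a\approx b$ means $a\lesssim b\lesssim a$. We write $a\ll b$ if $a/b$ is infinitesimal. We use countable saturation and \emph{overspill}: an internal property which holds for all positive infinite numbers also holds for all sufficiently large finite ones.

Given a non-zero polynomial over ${}^*\C$ of finite degree, we divide it by a coefficient of largest modulus and take standard parts. The result is called its \emph{reduction}. By Hurwitz's theorem, the zeros of the reduction are the standard parts of the finite zeros of the polynomial.

\section{Localizations of a hypersurface}\label{sect:loc}

\subsection{Limits of plurisubharmonic functions}

\begin{lem}\label{lem:limit}
Let $X$ be the zero set of a polynomial over ${}^*\C$ of finite degree in $k+1$ variables, taken inside an internal open set containing all finite points. Let $T$ be the zero set of its reduction. Suppose that $u\ge0$ is an internal weakly psh function on $X$ which is finite at finite points. Then
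\[
\hat u(z):=\sup\{\st u(z')\mid z'\in X,\ \st z'=z\}
\]
is weakly psh on $T$.
\end{lem}

\begin{proof}
Fix $z\in T$. Choose affine coordinates and a polydisc $D'\times D''\subseteq\C^k\times\C$ centered at $z$ such that $T$ misses $\overline{D'}\times\partial D''$ and such that $z$ is the only point of $T$ in the polydisc above the center of $D'$. By Rouch\'e's theorem, the part of $X$ in this polydisc is a branched covering of $D'$. Let $U$ be the push-forward of $u$. It is psh and bounded by a standard constant.

For standard $\varepsilon>0$, the function $U_\varepsilon(y):=\sup_{B(y,\varepsilon)}U$ is psh. This supremum is bounded and convex in $\log\varepsilon$, so $U_\varepsilon$ is locally Lipschitz with a standard constant. Hence $\st U_\varepsilon$ is psh. By saturation, these functions decrease for $\varepsilon\to0$ to the maximum of $\hat u$ over the fibers of $T\cap(D'\times D'')\to D'$. So this maximum is psh.

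If $z$ is regular, we can choose coordinates in which $T$ is a graph, and we see that $\hat u$ is psh near $z$. In general, the value $\hat u(z)$ of the maximum at the center is the upper limit of its values outside any null set. Thus it is the upper limit of $\hat u$ along $T\reg$.
\end{proof}

\subsection{Exceptional radii}

Fix an irreducible polynomial $F(\tau,y)$ on $\C\times\C^k$ which depends on $\tau$, and let $\Delta(y)\ne0$ be the product of its leading coefficient and its discriminant with respect to $\tau$. Over any simply connected open set on which $\Delta$ has no zero, $\{F=0\}$ is a disjoint union of graphs of holomorphic functions. We call these functions \emph{branches}.

Also fix $\eta\in{}^*\R^k$. For $c\in{}^*\R$ and positive $s,r\in{}^*\R$, let $T(c,s,r)\subseteq\C\times\C^k$ be the zero set of the reduction of $F(c+s\tau,\eta+ry)$. For $m\in\Q$, we say that a hypersurface \emph{has weight $m$} if it is defined by a polynomial that is homogeneous when $\tau$ is given degree $m$ and each $y_j$ degree $1$. Its irreducible components then have weight $m$, too.

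\begin{lem}\label{lem:radii}
There is a finite set $E$ of positive elements of ${}^*\R$, consisting of standard numbers if $\eta=0$, with the following properties. Let $r>0$ satisfy $r\not\approx r'$ for all $r'\in E$. Let $r^+\gg r$ be such that $E$ has no element strictly between $r$ and $r^+$.
\begin{enumerate}
\item For $1\le\lambda\ll r^+/r$, the reduction of $\Delta(\eta+\lambda ry)$ is a homogeneous polynomial $\bar\Delta$ which, up to a constant factor, does not depend on $\lambda$.
\item Let $c\in{}^*\R$ and $s>0$, and suppose that $T(c,s,r)$ is not vertical. Then there are $m\in\Q$ and $c_0\in{}^*\R$ with $|c_0-c|\lesssim s$ such that $T:=T(c_0,s,r)$ has weight $m$. Moreover:
\begin{enumerate}
\item if $m\ne0$, then $T(c_0,\lambda^ms,\lambda r)=T$ for $1\le\lambda\ll r^+/r$;
\item if $\eta=0$ and $s\gg r\gg1$, then either $m>1$, or $T$ has no non-vertical component other than $\{\tau=0\}$.
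\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\|\cdot\|$ denote the largest modulus of a coefficient. Decompose $\Delta(\eta+y)=\sum_b\Delta_b(y)$ into homogeneous parts, and put into $E$ all radii $r$ for which two non-zero numbers $r^b\|\Delta_b\|$ agree. This gives (1).

Write $F(\tau,\eta+y)=\sum_\alpha F_\alpha(\tau)y^\alpha$. For each of the finitely many roots $\gamma$ of the non-zero $F_\alpha$, expand
\[
F(\gamma+\tau,\eta+y)=\sum_{a,b}\tau^aF^\gamma_{ab}(y),
\]
where $F^\gamma_{ab}$ is homogeneous of degree $b$. Call $s^ar^b\|F^\gamma_{ab}\|$ the \emph{size} of the index $(a,b)$; we only consider indices of non-zero terms. Two indices with different $a$ have the same size exactly when $s=\Lambda r^m$, for some $\Lambda>0$ and $m\in\Q$ determined by them. For each $\gamma$, put into $E$ the radii $r$ for which
\begin{itemize}
\item two indices with the same $a$ have the same size, or
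\item three non-collinear indices have the same size for some $s$, or
\item $\Lambda r^m=|\im\gamma|$ for one of the above pairs $(\Lambda,m)$ with $m\ne0$.
\end{itemize}
These are finitely many radii, and they are standard if $\eta=0$. The conditions are linear in $\log r$ and $\log s$, so if one of them holds with $\approx$ in place of equality, then $r\approx r'$ for some $r'\in E$.

Now let $c,s,r$ be as in (2). If $|\gamma-c|\gg s$ for all $\gamma$, then each $F_\alpha(c+s\tau)/F_\alpha(c)$ differs from $1$ by a polynomial with infinitesimal coefficients, and $T(c,s,r)$ is vertical. So we can fix $\gamma$ with $|\gamma-c|\lesssim s$. Set $c_0:=\re\gamma$. The reduction $Q$ of $F(\gamma+s\tau,\eta+ry)$ consists of the terms whose size is maximal up to $\approx$, and $T$ is the translate of $\{Q=0\}$ by $i\st(\im\gamma/s)$ in the $\tau$-direction.

If there is only one dominant index, then $Q=\tau^aQ_1(y)$ with $Q_1$ homogeneous, and we take $m=0$. Otherwise, the choice of $E$ forces the dominant indices to lie on a line $ma+b=\text{const}$, and $s\approx\Lambda r^m$. If $m=0$, the translation does not affect the weight. If $m\ne0$, then $|\im\gamma|\ll s$ by the last item, so there is no translation. In each case, $T$ has weight $m$.

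For (a), replace $(s,r)$ by $(\lambda^ms,\lambda r)$. The ratios between sizes of indices on the line do not change. An index off the line can only become dominant, and $|\im\gamma|$ can only become comparable to $\lambda^ms$, when $\lambda r$ is comparable to an element of $E$.

In (b), $\gamma$ and $\Lambda$ are standard. If there are several dominant indices, then $r^m\approx s\gg r$ gives $m>1$. If there is only one, then $|\im\gamma|\ll s$ gives $T=\{\tau^aQ_1(y)=0\}$.
\end{proof}

\subsection{A Liouville theorem}

On a hypersurface of weight $m\ne0$, the \emph{orbit} of a point $(\tau_e,e)$ is the curve $\{(w^m\tau_e,we)\mid w\in\C\setminus\{0\}\}$, where $w^m$ takes all its values.

\begin{prop}\label{prop:liouville}
Let $T\subseteq\C\times\C^k$ be an algebraic hypersurface and let $v\ge0$ be weakly psh on $T$, with
\begin{equation}\label{eq:v}
v\le C(1+|y|+|\tau|^\theta),\qquad v=0\ \text{ for }\im\tau<0.
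\end{equation}
Let $T_0$ be an irreducible component of $T$ such that $v$ does not vanish identically on $T_0\cap T\reg$.
\begin{enumerate}
\item $T_0$ is not vertical.
\item Suppose that $T$ has weight $m$ and that $\tau$ is not constant on $T_0$. Then $0<|m|\le1$, and on the orbit of any point of $T_0\cap T\reg$ with $\tau\ne0$, the function $v$ is unbounded for $w\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem:plane} on the lines $\C\times\{y\}$.

(2) We regard $v$ as a weakly psh function on $T_0$, by extension from $T_0\cap T\reg$. Let $Q_0$ be an equation of $T_0$ and let $d\ge1$ be its degree in $y$. Choose linear coordinates $y=(y',y_k)$ such that the coefficient $a(\tau)$ of $y_k^d$ is non-zero, and set $G:=\{\tau\mid\tau a(\tau)\ne0\}$. Over $G\times\C^{k-1}$, the projection $(\tau,y)\mapsto(\tau,y')$ is finite on $T_0$. By Lemma~\ref{lem:hartogs}, the push-forward of $v$ is a subharmonic function $U(\tau)$ of $\tau$ alone. It vanishes for $\im\tau<0$, but not identically.

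If $m=0$, the only point of $T_0$ above $(\tau,0)$ has $y=0$. So $U\le C(1+|\tau|^\theta)$, contradicting Lemma~\ref{lem:plane}.

Thus $m\ne0$. Then $a$ is a monomial and $G=\C\setminus\{0\}$. Let $S$ be an irreducible component of the fiber of $T_0$ over some $\tau\in G$. The union of the orbits through $S$ is a closed $k$-dimensional subvariety of $T_0\cap\{\tau\ne0\}$, hence all of it. So every orbit $\mathcal O\subseteq T_0\cap T\reg$ with $\tau\ne0$ meets $S$. On the smooth irreducible variety $S\cap T\reg$, the function $v$ is psh and bounded by $U(\tau)$, so it is constant. Consequently, $U(\tau)$ is the maximum of $v$ over the points of $\mathcal O$ with first coordinate $\tau$.

By \eqref{eq:v}, this gives $U\le C(1+|\tau|^{1/m}+|\tau|^\theta)$. If $v$ is bounded on $\mathcal O$ for $w\to\infty$, it even gives $U\le C(1+|\tau|^\theta)$. Lemma~\ref{lem:plane} excludes the second bound, and it excludes the first one when $|m|>1$.
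\end{proof}

\section{Proof of the main estimate}\label{sect:main}

We keep $F$ and $\Delta$ from the previous section and set $X:=\{F=0\}$. The first part of the following proposition is a bound at large scales, which needs no assumption on $F$. The second part carries such a bound down to small scales.

\begin{prop}\label{prop:main}
\begin{enumerate}
\item There is a constant $C$ such that every weakly psh function $u\ge0$ on $X$ with
\[
u\le(\im\tau)_++|y|+\omega(|\tau|)\quad\text{and}\quad\sup_X\frac{u}{|y|+\omega(|\tau|)}<\infty
\]
satisfies $u\le C(|y|+\omega(|\tau|))$.
\item For every $A$, there is a constant $C$ with the following property. Let $\eta\in\R^k$ and $1\le r_0\le R_0$, and let $Z$ be a union of irreducible components of $X\cap\{|y-\eta|<R_0\}$. Assume:
\begin{itemize}
\item[$(*)$] If $x$ is real, $B(x,\rho)\subseteq B(\eta,R_0)$ contains no zero of $\Delta$, $\tau(y)$ is a branch on $B(x,\rho)$ with graph in $Z$, and $\rho\ge A(r_0+\omega(|\tau(x)|))$, then $\im\tau<\rho$ somewhere on $B(x,\rho)$.
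\end{itemize}
Then every weakly psh function $u\ge0$ on $Z$ with
\[
u\le(\im\tau)_++|\im y|+r_0+\omega(|\tau|)\quad\text{and}\quad u\le A(R_0+\omega(|\tau|))
\]
satisfies $u\le C(r_0+|y-\eta|+\omega(|\tau|))$.
\end{enumerate}
\end{prop}

We prove both parts together, by contradiction. In outline, a sequence of counterexamples gives an internal function which is infinitely too large at some scale, and we can arrange that this scale is not exceptional. Rescaling then produces a non-zero function on a weighted homogeneous hypersurface. The Liouville theorem finishes part (1) and leaves two cases in part (2), both of which we exclude using $(*)$. In the second case, we follow a branch of $X$ all the way up to the next exceptional radius, where the desired bound is already known.

\subsection{Choosing the scale}

In part (1), set $\eta:=0$ and $r_0:=1$. In part (2), extend $u$ by $0$ to the other components of $X\cap\{|y-\eta|<R_0\}$. If no constant $C$ works, we obtain internal data satisfying the hypotheses such that
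\[
N(r):=\sup\frac{u}{r+|y-\eta|+\omega(|\tau|)}\in{}^*\R\qquad(r\ge r_0)
\]
is infinite for $r=r_0$. The function $N(r)$ is non-increasing and $rN(r)$ is non-decreasing. Hence whether $N(r)$ is finite depends only on the $\approx$-class of $r$. In part (2), we have $N(R_0)\le A$.

Take $E$ from Lemma~\ref{lem:radii} and add $r_0$ to it; in part (2), also add $R_0$. Let $r^-\ge r_0$ be the largest element of $E$ at which $N$ is infinite. Set $r_1:=r^-N(r^-)^{1/2}$. Then $r_1\gg r^-$, and $N:=N(r_1)\ge N(r^-)^{1/2}$ is still infinite. Choose a point $(\tau_0,y_0)$ such that
\[
u(\tau_0,y_0)\ge\tfrac12Nr,\qquad\text{where }r:=r_1+|y_0-\eta|+\omega(|\tau_0|).
\]
Then $N(r)\ge N/4$ is infinite.

In part (2), let $r^+\le R_0$ be the successor of $r^-$ in $E$. Since $N(r^+)$ is finite, we have $r^-\ll r\ll r^+$. In part (1), all elements of $E$ are standard, and we let $r^+\gg r$ be arbitrary. In both cases, Lemma~\ref{lem:radii} applies to $r$ and $r^+$.

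The first hypothesis on $u$ gives $s:=\im\tau_0\gtrsim Nr$. Apply Lemma~\ref{lem:radii}~(2) with $c=\re\tau_0$ to obtain $c_0$; if $T(c,s,r)$ is vertical, just take $c_0:=c$. From now on, we use the coordinates $(\tau,y)$ in which the old ones are $(c_0+s\tau,\eta+ry)$. We keep the names $X$, $Z$, $\Delta$, we set $u_1:=u/r$, and we introduce the infinite numbers
\[
L:=s/r,\qquad R:=r^+/r.
\]

Since $|c_0|+s\lesssim|\tau_0|$, inequality \eqref{eq:weight} gives $r_0+\omega(|c_0+s\tau|)\lesssim r(1+|\tau|^\theta)$. Therefore
\begin{align}
u_1&\lesssim N(1+|y|+|\tau|^\theta),\label{eq:uN}\\
u_1&\lesssim L(\im\tau)_++|\im y|+1+|\tau|^\theta,\label{eq:uL}
\end{align}
where in part (1), $|\im y|$ has to be replaced by $|y|$.

Let $T:=T(c_0,s,r)$, and let $v$ be the function on $T$ obtained from $u_1/N$ by Lemma~\ref{lem:limit}. It satisfies \eqref{eq:v}, and $v\ge1/2$ at a point with $\im\tau=1$. So there is a component $T_0$ through this point such that $v$ does not vanish identically on $T_0\cap T\reg$. By Proposition~\ref{prop:liouville}, $T_0$ is not vertical. Hence $T$ has some weight $m$, and one of the following holds:
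\begin{itemize}
\item[(A)] $T_0=\{\tau=\tau_*\}$ with $\im\tau_*=1$, which forces $m=0$;
\item[(B)] $\tau$ is not constant on $T_0$, and $0<|m|\le1$.
\end{itemize}
In part (1), both cases contradict Lemma~\ref{lem:radii}~(2b). This proves part (1).

In part (2), we have two more pieces of information. Finiteness of $N(r^+)$ yields
\begin{equation}\label{eq:uR}
u_1\lesssim R+|y|+|\tau|^\theta.
\end{equation}
Moreover, $(*)$ yields a standard constant $A'$ with the following property.
\begin{itemize}
\item[$(**)$] If $x$ is real, $B(x,\rho)\subseteq B(0,R)$ contains no zero of $\Delta$, $\tau(y)$ is a branch on it with graph in $Z$, and $\rho\ge A'(1+|\tau(x)|^\theta)$, then $L\im\tau<\rho$ somewhere on $B(x,\rho)$.
\end{itemize}
Note that the graph of a branch over a connected set either lies in $Z$ or is disjoint from $Z$. In the second case, $u_1$ vanishes on it.

\subsection{The case of a constant root}

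Assume (A). Let $\Sigma\subseteq\C^k$ be the set of those $y$ for which $\bar\Delta(y)=0$ or $(\tau_*,y)\notin T\reg$. This is a proper algebraic cone. There is a point $y_1\notin\Sigma$ with $v(\tau_*,y_1)>0$, so some branch near $y_1$ has its graph in $Z$ and is infinitesimally close to $\tau_*$.

Over a standard compact set disjoint from $\Sigma$, the distance from a root to $\tau_*$ is either infinitesimal or bounded below by a positive standard constant. By the intermediate value theorem, our branch remains infinitesimally close to $\tau_*$ when it is continued along standard paths outside $\Sigma$.

Choose a real $x\notin\Sigma$ such that the closure of $B(x,\rho)$ misses $\Sigma$, where $\rho:=A'(2+|\tau_*|^\theta)$. This is possible because $\Sigma$ is a cone. Continuing our branch to this ball, we obtain a branch with graph in $Z$ on which $L\im\tau$ is infinite everywhere. This contradicts $(**)$.

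\subsection{The case of small non-zero weight}

Assume (B). Since $\R^k$ is Zariski dense, we can choose a point $(\tau_e,e)\in T_0\cap T\reg$ such that $e$ is a real unit vector, $\tau_e\ne0$, $\bar\Delta(e)\ne0$, and $T$ is the graph of a holomorphic function $\varphi(y)$ near this point. We will show that
\begin{equation}\label{eq:goal}
v(w^m\tau_e,we)\lesssim|w|^{-1/2}\qquad\text{for large standard }|w|.
\end{equation}
This contradicts Proposition~\ref{prop:liouville}~(2) and finishes the proof.

We consider $w$ as a point of the Riemann surface of the logarithm. If $q$ is the denominator of $m$, it suffices to prove \eqref{eq:goal} for $0\le\arg w\le2\pi q$.

\smallskip
\textbf{Step 1: following the branches.}
Fix a small standard $\varepsilon>0$, and let $\Omega_K$ be the simply connected domain, spread over the $y$-space, which is given by
\[
y=w(e+b),\quad K<|w|<R/K,\quad|\arg w|<2\pi(q+1),\quad b\perp e,\quad|b|<\varepsilon.
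\]
We extend $\varphi$ to it by $\varphi(w(e+b)):=w^m\varphi(e+b)$. By Lemma~\ref{lem:radii}~(1) and overspill, there is a standard $K_0\ge2$ such that $\Delta$ has no zero on $\Omega_{K_0}$.

Let $\tau(y)$ be one of the finitely many branches on $\Omega_{K_0}$. For $|w|\ll R$, Lemma~\ref{lem:radii}~(2a) with $\lambda=|w|$ shows that $|\tau(y)-\varphi(y)|/|w|^m$ is either infinitesimal or bounded below by a fixed positive standard constant. By the intermediate value theorem, the same alternative holds at all these points. Call the branch \emph{relevant} if the first alternative holds and its graph lies in $Z$. Only relevant branches contribute to the left hand side of \eqref{eq:goal}.

By overspill, for each standard $\delta>0$ there is a standard $K$ such that $|\tau-\varphi|\le\delta|w|^m$ on $\Omega_K$ for all relevant branches. We have $\partial_e\varphi(we)=m\tau_ew^{m-1}$. So Cauchy's estimates provide a standard $\varepsilon'>0$ such that for all large standard $K$,
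\begin{equation}\label{eq:grad}
|\nabla\tau(y)|\lesssim|w|^{m-1},\qquad
|\partial_e\tau(y)-m\tau_ew^{m-1}|\le\tfrac12|m\tau_e||w|^{m-1}
\end{equation}
whenever $2K\le|w|\le R/(2K)$, $|\arg w|\le(2q+1)\pi$ and $|y-we|\le\varepsilon'|w|$. The constants here do not depend on $K$.

\smallskip
\textbf{Step 2: curves on which $u_1$ is small.}
Fix a relevant branch and an infinitesimal vector $b_0$, and consider the subharmonic function
\[
\psi(w):=u_1\big(\tau(we+b_0),\,we+b_0\big).
\]
Let $j$ be an integer with $|j|\le2q+1$, and let $x$ satisfy $\arg x=j\pi$ and $2K\le|x|\le R/(2K)$. Then $xe$ is real. Since $m\le1$, we have $|\tau(xe)|\lesssim|x|$. For large $K$, we can therefore apply $(**)$ at $xe$ with a radius $\rho\approx|x|^\theta$. Together with the first estimate in \eqref{eq:grad}, this gives
\[
\im\tau(xe+b_0)\le C_1|x|^\theta/L+C_1|x|^{\theta+m-1},
\]
with a standard $C_1$ not depending on $K$.

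Let $\nu_j$ be the complex number of modulus $1$ for which $\nu_jm\tau_ex^{m-1}$ is a positive multiple of $-i$. It depends only on $j$. Set $C_2:=2C_1/|m\tau_e|$ and
\[
w_j(x):=x+C_2\nu_j|x|^\theta.
\]
For large $K$, the second estimate in \eqref{eq:grad} applies along the segment from $x$ to $w_j(x)$, and we obtain $\im\tau(w_j(x)e+b_0)\le C_1|x|^\theta/L$. Now \eqref{eq:uL} yields
\begin{equation}\label{eq:curves}
\psi(w)\lesssim|w|^\theta\qquad\text{on each of the curves }w_j.
\end{equation}

\smallskip
\textbf{Step 3: a harmonic majorant.}
Fix a large standard $K$ and set $R':=R/(3K)$. Each curve $w_j$ crosses each circle of radius between $3K$ and $R'$ exactly once. Let $G_j$ be the region bounded by the curves $w_j$, $w_{j+1}$ and by arcs of the circles $|w|=3K$ and $|w|=R'$.

On $G_j$, use the variable $\sigma:=we^{-i(j+1/2)\pi}$. Then $\re\sigma\ge-C|\sigma|^\theta$. As $K$ is large, $|\arg\sigma|$ exceeds $\pi/2$ only slightly, so that $\re\sigma^\theta\gtrsim|\sigma|^\theta$ and $\re\sigma^{-1/2}\gtrsim|\sigma|^{-1/2}$. In the identity
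\[
4\re\sigma-\frac{\re\sigma^2}{R'}=\frac{|\sigma|^2}{R'}+\Big(4-\frac{2\re\sigma}{R'}\Big)\re\sigma,
\]
the factor in parentheses lies between $2$ and $6$. Hence for a large standard $C_3$, the harmonic function
\[
h:=4\re\sigma-\frac{\re\sigma^2}{R'}+C_3\re\sigma^\theta
\]
satisfies $h\ge|\sigma|^2/R'+|\sigma|^\theta$ on $\overline{G_j}$.

We have $\psi\lesssim h$ on the two curves by \eqref{eq:curves}, $\psi\lesssim R\lesssim h$ on the outer arc by \eqref{eq:uR}, and $\psi\lesssim N$ on the inner arc by \eqref{eq:uN}. The maximum principle gives
\[
\psi\lesssim h+N\re\sigma^{-1/2}\qquad\text{on }G_j,
\]
with a constant independent of $b_0$ and of the branch. At standard points, $h$ is finite, whereas $N$ is infinite. So $\st(\psi(w)/N)\lesssim|w|^{-1/2}$ there. Taking the supremum over $b_0$ and over the relevant branches yields \eqref{eq:goal}. This completes the proof of Proposition~\ref{prop:main}.\qed

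\section{Characterizations of evolution}\label{sect:thms}

In the first two subsections, $V\subseteq\C^{1+n}$ is an irreducible variety with spatial variety $W$. Either $V=\C\times W$ is vertical, or $\dim V=\dim W$.

\subsection{Necessity}\label{subsect:nec}

For $\xi\in\R^n$ and $\rho>0$, we use the pluriharmonic function
\[
p_{\xi,\rho}(\zeta):=-\frac{\re\big((\zeta-\xi)\cdot(\zeta-\xi)\big)}{2\rho}=\frac{2|\im\zeta|^2-|\zeta-\xi|^2}{2\rho}.
\]
It is at most $|\im\zeta|$ on $B(\xi,\rho)$ and at most $|\im\zeta|-\rho/2$ on the boundary of that ball.

\begin{prop}\label{prop:nec}
If $V$ satisfies $\PL$, then it satisfies $\Hw$.
\end{prop}

\begin{proof}
Vertical varieties clearly satisfy $\Hw$, so assume $\dim V=\dim W$. Let $S$ be a component of $V\cap\{|\zeta-\zeta_0|<r\}$ through $z_0$ on which $\im\tau\ge r$. We have to bound $r$, and we may assume $r\ge4|\im\zeta_0|$. Set $\xi:=\re\zeta_0$ and $\rho:=r/2$. Choose a polynomial $g(\zeta)$ which vanishes on the singular locus of $V$ but not on $V$, and which satisfies $|g|\le1$ on $B(\xi,\rho)$. For $\varepsilon>0$, define
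\[
u:=\max\big(|\im\zeta|,\ \rho/4+p_{\xi,\rho}+\varepsilon\log|g|\big)\quad\text{on }S\cap\{|\zeta-\xi|<\rho\},
\]
and $u:=|\im\zeta|$ on the rest of $V$.

Near the sphere $|\zeta-\xi|=\rho$ and near the singular locus, $u$ equals $|\im\zeta|$. So $u$ is psh. It satisfies \eqref{eq:PL1} because $\im\tau\ge r$ on $S$, and it satisfies \eqref{eq:PL2} because $u\le|\im\zeta|+\rho/4$. Apply $\PL$ at a point of $S$ near $z_0$ where $g\ne0$. Let first $\varepsilon$ tend to $0$ and then the point to $z_0$. Since $p_{\xi,\rho}(\zeta_0)\ge0$, we get $r/8\le\beta(|\im\zeta_0|+\omega(|z_0|))$.
\end{proof}

\subsection{Sufficiency}

\begin{prop}\label{prop:suff}
Suppose that one of the following holds.
\begin{enumerate}
\item $V$ is vertical.
\item $W$ is locally hyperbolic and $V$ satisfies $\Hw$.
\item $V$ is the zero set of an irreducible polynomial satisfying condition (2) of Theorem~\ref{thm:A}.
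\end{enumerate}
Then $V$ satisfies $\PL$.
\end{prop}

\begin{proof}
Let $u$ be weakly psh on $V$, with \eqref{eq:PL1} and \eqref{eq:PL2}. We may assume $u\ge0$. All constants below are independent of $u$.

Suppose that $V$ is vertical, and fix $\zeta\in W\reg$. Then $u(\cdot,\zeta)$ is subharmonic and $O(|\tau|^\theta)$ at infinity. On the upper half-plane, it is therefore bounded by the Poisson integral of the bound \eqref{eq:PL1} on $\R$. By \eqref{eq:weight}, that integral is at most $C(|\im\zeta|+\omega(|z|))$. For $\im\tau\le0$, \eqref{eq:PL1} itself suffices. This proves $\PL$ in case (1).

From now on, assume $k:=\dim V=\dim W$. The case $k=0$ is trivial, so let $k\ge1$.

\smallskip
\textbf{Large scales.}
By Noether normalization, there is a linear map $\pi_0\colon\C^n\to\C^k$ with $|\zeta|\le C(1+|\pi_0\zeta|)$ on $W$. The map $(\tau,\zeta)\mapsto(\tau,\pi_0\zeta)$ is finite on $V$, and its image is an irreducible, non-vertical hypersurface. Proposition~\ref{prop:main}~(1), applied to a fixed multiple of the push-forward of $u$, yields
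\begin{equation}\label{eq:radial}
u\le C(|\zeta|+\omega(|\tau|)).
\end{equation}

\smallskip
\textbf{Local projections.}
Let $\xi^0$, $\Gamma$ and $\pi$ be as in \eqref{eq:lochyp}, normalized by $\|\pi\|\le1$. In case (3), we have $W=\C^n$, and we take $\pi$ to be the identity. Let $W_\infty$ be the asymptotic cone of $W$. Passing to the limit in \eqref{eq:lochyp} shows that the analytic set $\{\zeta\in W_\infty\cap\Gamma\mid\pi\zeta=\pi\xi^0\}$ consists of real points, so it is discrete. Choose a small $a>0$ such that it misses the sphere $|\zeta-\xi^0|=a$.

By compactness, there is a $b>0$ with the following property. For all large real $\xi$ with direction near $\xi^0$, the set
\[
W_\xi:=\{\zeta\in W\mid|\zeta-\xi|<a|\xi|,\ |\pi\zeta-\pi\xi|<b|\xi|\}
\]
is contained in $\Gamma$, and $\pi\colon W_\xi\to B(\pi\xi,b|\xi|)$ is proper. Finitely many choices of $\xi^0$ cover all large real $\xi$.

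\smallskip
\textbf{Small scales.}
Let $z_0=(\tau_0,\zeta_0)\in V$. Set $\xi:=\re\zeta_0$ and $r_0:=|\im\zeta_0|+\omega(|\xi|)$. We need to show $u(z_0)\le C(r_0+\omega(|\tau_0|))$. By \eqref{eq:radial}, we may assume that $r_0/|\xi|$ is smaller than any fixed constant. Then $\xi$ is large, $\zeta_0\in W_\xi$, and $r_0\le R_0:=b|\xi|$.

Let $\Pi(\tau,\zeta):=(\tau,\pi\zeta)$ and $\eta:=\pi\xi$. As $\pi$ is finite on the non-empty open set $W_\xi\subseteq W$, the closure of $\Pi(V)$ is an irreducible, non-vertical hypersurface $X=\{F=0\}$. Only finitely many $F$ occur. The map $\Pi$ is proper from $V_\xi:=V\cap(\C\times W_\xi)$ to $\C\times B(\eta,R_0)$, so $Z:=\Pi(V_\xi)$ is a union of components of $X\cap\{|y-\eta|<R_0\}$. By \eqref{eq:lochyp}, \eqref{eq:PL1} and \eqref{eq:radial}, a fixed multiple of the push-forward of $u$ to $Z$ satisfies the two inequalities in Proposition~\ref{prop:main}~(2).

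It remains to check $(*)$. In case (3), it follows directly from the hypothesis, since $\omega(|x|)\le Cr_0$ for $x\in B(\eta,R_0)$. In case (2), let $x$, $\rho$ and $\tau(y)$ be as in $(*)$, and pick $z_1=(\tau(x),\zeta_1)\in V_\xi$ with $\pi\zeta_1=x$. By \eqref{eq:lochyp}, $|\im\zeta_1|$ is bounded. So if $A$ is large enough, $\Hw$ applies to $z_1$ and the radius $\rho$. Let $S$ be a component of $V\cap\{|\zeta-\zeta_1|<\rho\}$ through $z_1$; it contains a point with $\im\tau<\rho$. The set $\Pi(S)$ is connected and lies over $B(x,\rho)$, where $X$ is a disjoint union of graphs. Hence it is contained in the graph of our branch, and $(*)$ follows.

Since $|\pi\zeta_0-\eta|\le r_0$, Proposition~\ref{prop:main}~(2) now gives the required bound.
\end{proof}

Theorem~\ref{thm:B} follows from Theorem~\ref{thm:BN} and Propositions~\ref{prop:nec} and~\ref{prop:suff}. The next example shows that its hypothesis on $W$ cannot be dropped.

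\begin{ex}\label{ex:CR}
Let $V:=\{\zeta_2=i\zeta_1,\ \tau^2=\zeta_1\zeta_3\}\subseteq\C^4$. On $W=\{\zeta_2=i\zeta_1\}$, we have $|\zeta_1|\le|\im\zeta|$. So for $\zeta_0\in W$ and $r>2|\im\zeta_0|$, the ball $W\cap B(\zeta_0,r)$ contains a point with $\zeta_1=0$. Every component of $V$ over this ball maps onto it and hence has a point with $\tau=0$. Thus $\Hw$ holds for all $\omega$.

Now let $\xi:=(0,0,R)$ with $R$ large. Over $B(\xi,R/2)$, we have $|\tau|\le R$. So the function $\max(|\im\zeta|,\frac18\im\tau+p_{\xi,R/2})$ extends by $|\im\zeta|$ to a psh function on $V$ satisfying \eqref{eq:PL1} and \eqref{eq:PL2}. At $\zeta=(-1,-i,R)$, $\tau=iR^{1/2}$, its value is at least $R^{1/2}/8$. Hence $\PL$ fails whenever $\omega(R)=o(R^{1/2})$.
\end{ex}

\subsection{The evolution index}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The graph of a holomorphic root of $P$ on $B(\xi,r)$ is an irreducible component of $V\cap\{|\zeta-\xi|<r\}$ for some irreducible component $V$ of $\{P=0\}$. So (1) implies (2) by Theorem~\ref{thm:BN} and Proposition~\ref{prop:nec}. Conversely, (2) passes to the irreducible factors of $P$, so it implies (1) by Proposition~\ref{prop:suff} and Theorem~\ref{thm:BN}.

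Let $g_P(R)$ be the supremum of those $r$ for which there is a holomorphic root on a ball $B(\xi,r)$ with $\xi$ real, $\im\tau\ge r$ on the ball, and $|(\tau(\xi),\xi)|\le R$. If there is no such root, set $g_P(R):=0$. The function $g_P$ is non-decreasing, $g_P(R)\le R$, and (2) says that $g_P=O(\omega)$.

We claim that $g_P$ is semialgebraic. A continuous root is holomorphic outside a hypersurface and hence everywhere, so we may work with continuous roots. Take a cylindrical decomposition adapted to the set
\[
\{(\xi,r,\zeta,\tau)\mid|\zeta-\xi|<r,\ P(\tau,\zeta)=0\},
\]
with the variables in this order; see \cite[Chapter~2]{BCR}. For fixed $(\xi,r)$, the zeros of $P$ above each open cell of the ball form finitely many disjoint continuous graphs. So the graph of a continuous root is the closure, over the ball, of the fiber at $(\xi,r)$ of a union of cells. There are finitely many such unions. For each of them, it is a first order condition on $(\xi,r,R)$ that this closure is the graph of a continuous function with the required properties. This proves the claim.

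It follows that $1+g_P(R)\sim cR^{\kappa}$ for some $c>0$ and some rational $\kappa=:\kappa(P)\in[0,1]$, and then (2) is equivalent to (3). If the coefficients of $P$ are algebraic, then the decomposition, the elimination of quantifiers and the computation of the leading Puiseux exponent are all effective.
\end{proof}

\subsection{Corollaries}

\begin{cor}
The operator $P(D)$ is an evolution operator in the Gevrey class of Beurling type and order $s>1$ if and only if $s\kappa(P)\le1$. It is an evolution operator in $C^\infty$ if and only if it is one in all these classes.
\end{cor}

\begin{proof}
This is immediate from Theorem~\ref{thm:A}~(3).
\end{proof}

\begin{cor}
A square system $A(D)$ with $\det A\ne0$ is of evolution in $\Ew$ if and only if $R^{\kappa(\det A)}=O(\omega(R))$.
\end{cor}

\begin{proof}
The cokernel of the transpose of $A$ is a torsion module of projective dimension at most $1$, with support $\{\det A=0\}$. By the Auslander--Buchsbaum formula, its associated primes have height $1$. So $A$ and $\det A$ have the same characteristic varieties.
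\end{proof}

Finally, here is the two-sided problem studied in \cite{BM04,BM11}. Set $\tilde P(\tau,\zeta):=P(-\tau,\zeta)$.

\begin{cor}\label{cor:two}
The following are equivalent.
\begin{enumerate}
\item For every $f\in\Ew$ vanishing to infinite order on $t=0$, the equation $P(D)u=f$ has a solution $u\in\Ew$ vanishing to infinite order on $t=0$.
\item $R^{\max(\kappa(P),\kappa(\tilde P))}=O(\omega(R))$.
\end{enumerate}
\end{cor}

\begin{proof}
Such functions are uniquely sums of two elements of $\Ew$ supported in $t\ge0$ and in $t\le0$, respectively, and $P(D)$ respects this decomposition. Apply Theorem~\ref{thm:A} to both half-spaces.
\end{proof}

\section{Open questions}\label{sect:open}

\subsection{Arbitrary overdetermined systems}

The estimate \eqref{eq:radial} holds for every spatial variety. Local hyperbolicity enters afterwards, to provide real points along which a branch can be followed. In Example~\ref{ex:CR}, these are missing, and $\tau$ behaves like a square root near the real locus. Is there an algebraic condition on such homogeneous pieces which, together with $\Hw$, characterizes $\PL$ for all varieties?

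\subsection{Other weights and other initial manifolds}

Condition \eqref{eq:weight} is what makes the error terms in Section~\ref{sect:main} grow with an exponent smaller than $1$. We do not know the right statement for non-quasianalytic weights violating it, such as $r/\log^2r$. Nor have we treated Roumieu classes, or initial data on subspaces of higher codimension, which are allowed in \cite{BN97}.

\begin{thebibliography}{99}

\bibitem{And}
{\sc K.~G. Andersson}, {\em Propagation of analyticity of solutions of partial differential equations with constant coefficients}, Ark. Mat., 8 (1971), pp.~277--302.

\bibitem{BCR}
{\sc J.~Bochnak, M.~Coste, and M.-F. Roy}, {\em Real algebraic geometry}, Springer-Verlag, Berlin, 1998.

\bibitem{BG}
{\sc C.~Boiti and E.~Gallucci}, {\em The overdetermined Cauchy problem for $\omega$-ultradifferentiable functions}, Manuscripta Math., 155 (2018); arXiv:1511.07307.

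\bibitem{BM04}
{\sc C.~Boiti and R.~Meise}, {\em Characterization of algebraic curves that satisfy the Phragm\'en--Lindel\"of principle for global evolution}, Results Math., 45 (2004), pp.~201--229.

\bibitem{BM11}
{\sc C.~Boiti and R.~Meise}, {\em The Phragm\'en Lindel\"of condition for evolution for quadratic forms}, Funct. Approx. Comment. Math., 44 (2011), pp.~111--131.

\bibitem{BN97}
{\sc C.~Boiti and M.~Nacinovich}, {\em The overdetermined Cauchy problem}, Ann. Inst. Fourier (Grenoble), 47 (1997), pp.~155--199.

\bibitem{BN01}
{\sc C.~Boiti and M.~Nacinovich}, {\em The overdetermined Cauchy problem in some classes of ultradifferentiable functions}, Ann. Mat. Pura Appl., 180 (2001), pp.~81--126.

\bibitem{BMT90}
{\sc R.~W. Braun, R.~Meise, and B.~A. Taylor}, {\em Ultradifferentiable functions and Fourier analysis}, Results Math., 17 (1990), pp.~206--237.

\bibitem{BMT04}
{\sc R.~W. Braun, R.~Meise, and B.~A. Taylor}, {\em The geometry of analytic varieties satisfying the local Phragm\'en--Lindel\"of condition and a geometric characterization of the partial differential operators that are surjective on $\mathcal A(\mathbb R^4)$}, Trans. Amer. Math. Soc., 356 (2004), pp.~1315--1383.

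\bibitem{Hal}
{\sc I.~Halupczok}, {\em Non-Archimedean Whitney stratifications}, Proc. Lond. Math. Soc. (3), 109 (2014), pp.~1304--1362.

\bibitem{Hor}
{\sc L.~H\"ormander}, {\em On the characteristic Cauchy problem}, Ann. of Math. (2), 88 (1968), pp.~341--370.

\bibitem{HorSCV}
{\sc L.~H\"ormander}, {\em An introduction to complex analysis in several variables}, third ed., North-Holland, Amsterdam, 1990.

\bibitem{MTV}
{\sc R.~Meise, B.~A. Taylor, and D.~Vogt}, {\em Phragm\'en--Lindel\"of principles on algebraic varieties}, J. Amer. Math. Soc., 11 (1998), pp.~1--39.

\bibitem{Nac}
{\sc M.~Nacinovich}, {\em Cauchy problem for overdetermined systems}, Ann. Mat. Pura Appl., 156 (1990), pp.~265--321.

\end{thebibliography}

\end{document}
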